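\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}

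\begin{document}

\title[Limit laws from every initial point]{Large deviations and central limit theorems from every initial point for random systems of intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study i.i.d.\ compositions of Liverani--Saussol--Vaienti maps applied to one arbitrary initial point. The law of the parameter may be finitely supported. We assume only that its largest atom is small in terms of its range and its variance, with no genericity or Diophantine condition. We prove that the strong law of large numbers, and every annealed distributional limit law for Birkhoff sums of a Lipschitz observable, hold from every initial point that has probability zero of landing on a common fixed point. In particular, for parameters below $1/2$ the central limit theorem (CLT) holds from every such point, with the annealed variance and without centering. We also obtain large deviations estimates from a fixed initial point, and we show that the absolutely continuous stationary measure is the only stationary measure on $(0,1)$.
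\end{abstract}

\maketitle

\section{Introduction}

Limit laws for random compositions of intermittent maps are well understood when the initial point is drawn from an absolutely continuous distribution. Polynomial loss of memory was proved in \cite{AHNTV}, and with sharp rates in \cite{KL}. Annealed CLTs and stable laws are given in \cite{BB,BQT}, and quenched CLTs in \cite{NTV,DHL}. Our starting point is the paper of Nicol, Perez Pereira and T\"or\"ok \cite{NPT}. For finitely many maps chosen independently, they obtain large deviations and a CLT, first averaging over both the maps and the initial point, and then for a fixed sequence of maps. They show that fixing the sequence generically forces a random centering in the CLT.

In this article we fix the initial point instead. Let
\begin{equation}\label{eq:LSV}
T_a(x)=\begin{cases} x+2^ax^{1+a}, & 0\le x\le 1/2,\\ 2x-1, & 1/2<x\le 1,\end{cases}
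\end{equation}
be the maps of \cite{LSV}. Let $\omega_1,\omega_2,\dots$ be independent with law $\pi$ on $[\alpha_0,\alpha]\subset(0,1)$, and let $\nu=\pi^{\otimes\bN}$. For one given $x$ we consider
\[
x_n=T_{\omega_n}\circ\dots\circ T_{\omega_1}(x),\qquad S_n=\sum_{t=0}^{n-1}\varphi(x_t).
\]
All the maps fix $0$ and $1$, so we must exclude the countable set $\cZ$ of points that land on one of these with positive probability. We show that nothing else need be excluded, provided the atoms of $\pi$ are small in terms of $\alpha_0$, $\alpha$ and the variance of $\pi$. This covers the uniform law on any sufficiently fine equally spaced grid in $[\alpha_0,\alpha]$, and also every non-atomic law.

Let $\mu$ be the absolutely continuous stationary measure. We prove that for \emph{every} $x\notin\cZ$ the orbit is almost surely equidistributed with respect to $\mu$ (Theorem~\ref{th:equi}), and that $S_n$ obeys the annealed limit laws (Theorem~\ref{th:CLT}). For example, in the setting of the annealed CLT of \cite{NPT},
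\[
\nu\Big\{\omega:\ \frac{S_n}{\sqrt n}\le u\Big\}\longrightarrow
\frac1{\sigma\sqrt{2\pi}}\int_{-\infty}^ue^{-y^2/2\sigma^2}\,dy\qquad\text{for every }x\notin\cZ,
\]
whenever the annealed variance $\sigma^2$ is positive. We also bound $\nu\{\omega:|S_n|>\epsilon n\}$ for every $x$ (Theorem~\ref{th:LD}).

For absolutely continuous noise such statements belong to the theory of Harris chains. For finitely supported noise the law of $x_n$ is purely atomic, and they become rigidity statements. Each $T_a$ has uncountably many ergodic measures and a dense set of periodic points, and one must show that the noise destroys all of this structure. A large number of maps is not in itself enough: under the $k$ maps $x\mapsto 2x+j/k \pmod 1$ every rational point has a finite orbit, however large $k$ is. Goverse and Kleptsyn \cite{GK} give smooth non-invertible systems with no common invariant measure which still have atomic stationary measures.

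Limit theorems from every point are known for systems that contract on average; see \cite{CS,BM}. In the presence of expansion, stationary measures and equidistribution have been studied for homogeneous actions \cite{BFLM,BQ}, for surface diffeomorphisms \cite{BRH}, and for diffeomorphisms near the conservative regime \cite{BZ}. These results use algebraic structure or invertibility, and the maps \eqref{eq:LSV} have neither.

Our method uses the nonlinearity of the maps. We show that the Taylor coefficients of a long random inverse branch are spread out almost like Lebesgue measure. The values of a random polynomial at several points are nearly independent, and we deduce that averaging over the noise makes functions \emph{smoother}, although each map makes them rougher (Theorem~\ref{th:smooth}). The neutral fixed point is then used to steer every orbit into the region where this smoothing is effective.

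Several ingredients have known antecedents. Smoothness is measured by the oscillation integrals of Keller \cite{Ke}. The laws of the Taylor coefficients are relatives of the fat solenoids of Tsujii \cite{Ts}, and our entropy arguments are in the spirit of \cite{FH,HS}. Lemma~\ref{le:frob} is an elementary counterpart, for dimension, of an absolute continuity theorem on Carnot groups \cite{DMMPR}. The limited independence of values of polynomials is familiar from coding theory.

\subsection*{Improvements of earlier results} Under hypothesis \eqref{H} below:
\begin{itemize}
\item the annealed CLT of \cite{BB,NPT} holds with the initial law $\mu$ replaced by $\delta_x$, for every $x\notin\cZ$, and so does any annealed stable law for a Lipschitz observable;
\item the annealed large deviations bound of \cite{NPT} holds from every $x$, up to an explicit term which accounts for trapping near $0$ and $1$;
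\item $\mu$ is unique among \emph{all} stationary probability measures on $(0,1)$. Earlier results give uniqueness among the absolutely continuous ones; see \cite{BB,Wa}.
\end{itemize}

\begin{rem}
The bound on the atoms that our proof requires is very small, and we have not computed it. We do not know whether the results hold for every pair of distinct maps.
\end{rem}

\section{Notation and assumptions}

We fix $I=[\alpha_0,\alpha]\subset(0,1)$ and $v>0$. Lebesgue measure on $[0,1]$ is denoted by $m$. Positive constants $C,c$ may change from line to line, and $A\asymp A'$ means $cA\le A'\le CA$. For a bounded function $\psi$ on $(0,1]$ put
\[
V_\delta(\psi)=\int_0^1\osc\big(\psi,(x-\delta,x+\delta)\cap(0,1]\big)\,dx,
\]
where $\osc(\psi,J)=\sup_{y,z\in J}|\psi(y)-\psi(z)|$. This is a true supremum: functions are never identified modulo null sets.

\subsection*{Random dynamical systems}
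Our standing hypothesis on the probability measure $\pi$ on $I$ is
\begin{equation}\label{H}\tag{H}
\Var(\pi)\ge v,\qquad \pi(\{a\})\le p_*\quad\text{for all }a\in I.
\end{equation}
The constant $p_*>0$ depends only on $I$ and $v$. It is determined by the proofs of Theorem~\ref{th:smooth} and Lemma~\ref{le:steer}.

We write $\bP_x,\bE_x$ for the Markov chain $(x_n)$ started at $x$, and $\bP_\mu,\bE_\mu$ when $x_0$ has law $\mu$. The shift on paths is $\Theta$. The annealed Koopman operator is $U\varphi(x)=\bE_x\varphi(x_1)$, and $P$ is the corresponding transfer operator on $L^1(m)$. Let
\[
\cZ=\{0\}\cup\{x:\bP_x(x_n=1\text{ for some }n\ge0)>0\}.
\]
This set is countable, because $\sum_x\bP_x(x_n=1)\le2^n$. The \emph{itinerary} is the sequence $e_t=\one\{x_t>1/2\}$. The number of laminar phases completed by time $t$ is
\[
\cN_t=\#\{0\le s<t:\ e_s=0,\ e_{s+1}=1\}.
\]
If $x\notin\cZ$ then $\cN_t\to\infty$ almost surely.

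\subsection*{Inverse branches}
Let $L_a$ be the inverse of the left branch of $T_a$, and let $R(y)=(y+1)/2$. A \emph{letter} of length $i\ge1$ is a vector $w=(a_1,\dots,a_{i-1})\in I^{i-1}$, and
\[
g_w=L_{a_1}\circ\dots\circ L_{a_{i-1}}\circ R.
\]
The set of letters carries the measure $\Pi=\sum_{i\ge1}\pi^{\otimes(i-1)}$. An \emph{$n$-word} is a sequence $w=w_1\cdots w_n$ of letters, numbered backwards in time. We put
\[
g_w=g_{w_n}\circ\dots\circ g_{w_1},\qquad J_w=g_w((0,1]),\qquad |w|=m(J_w).
\]
The \emph{type} $\iota(w)$ is the vector of lengths of the letters. The \emph{level} of $w$ is the integer $r$ with $e^{-r-1}<|w|\le e^{-r}$.

Start the chain at $x\in(0,1]$ and stop it when the right branch has been used $n$ times. The parameters used on the left branch form an $n$-word with law $\one_{J_w}(x)\,\Pi^n(dw)$, and the final position is $g_w^{-1}(x)$. The type determines the elapsed time and the itinerary before that time. Integrating over $x$ shows that $Q_n(dw)=|w|\,\Pi^n(dw)$ is a probability measure.

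\section{Background results and the smoothing inequality}

We first recall the annealed results that we use.

\begin{prop}\label{pr:back}
(a) There is a stationary probability measure $\mu=hm$ with $h\ge c>0$, and $P^nf\to m(f)h$ in $L^1(m)$ for all $f\in L^1(m)$.

(b) \textup{(\cite[Theorem 4.6 and Proposition 4.7]{NPT})} Let $\pi$ be finitely supported, $\varphi\in C^1$ and $\mu(\varphi)=0$. Then $\bP_\mu(|S_n|>\epsilon n)\le C_\epsilon n^{1-1/\alpha}(\log n)^{1/\alpha}$ for $n\ge2$. If $\alpha<1/2$, then under $\bP_\mu$ the sums $S_n/\sqrt n$ converge in distribution to $N(0,\sigma^2)$, where $\sigma^2=-\mu(\varphi^2)+2\sum_{t\ge0}\mu(\varphi\, U^t\varphi)$.
\end{prop}

Part (a) follows by averaging over $\nu$ the loss of memory of \cite{AHNTV}, which is uniform in the sequence of maps, and using the density of $C^1$ in $L^1$. See \cite[Propositions 3.3 and 3.7 and Remark 4.5]{NPT}.

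\begin{lema}\label{le:dist}
The following hold with constants depending only on $I$.

(a) On a fixed complex neighbourhood of $[0,1]$, the map $g_w$ of every $n$-word is holomorphic and satisfies $|g_w'|\le(3/4)^n$ and $|g_w''/g_w'|\le C$. On $[0,1]$ we have $g_w'\le2^{-n}$ and $g_w'\asymp|w|$. In particular $|ww'|\asymp|w|\,|w'|$.

(b) A letter of length $i$ satisfies $g_w'\le Ci^{-1/\alpha}$ on $[0,1]$.

(c) There are $\theta\in(0,1)$ and $\Lambda\ge1$, with $e^\Lambda\in\bN$, such that $\int|w|^{-\theta}dQ_n\le e^{(\theta\Lambda-1)n}$. Hence $Q_n(|w|<e^{-\Lambda n})\le e^{-n}$. The $n$-words with $|w|\ge e^{-\Lambda n}$ have at most $e^{2\Lambda n}$ types.
\end{lema}

\begin{proof}
In the coordinate $s=-\log 2x$ the left branch is $s\mapsto s-\log(1+E)$, where $E=e^{-as}$. On a small $\epsilon$-neighbourhood of $[0,\infty)$ its derivative $1+aE/(1+E)$ has real part at least $1+c|E|$, and its second derivative is $O(|E|)$. So its inverse $f$ maps the $\epsilon$-neighbourhood of $[-\log2,\infty)$ into itself, and $|f''/f'|\le C(1-|f'|)$. For compositions $G_j=f_j\circ\dots\circ f_1$ of such inverses we get
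\[
|G_j''/G_j'|\le C\sum_{l<j}\big(|G_l'|-|G_{l+1}'|\big)\le C.
\]
A letter has the form $g_w(y)=\frac12\exp(-G_{i-1}(-\log(1+y)))$, so $g_w''/g_w'$ is bounded near $[0,1]$. Since $g_w'\le1/2$ on $[0,1]$, a smaller neighbourhood is mapped into itself with $|g_w'|\le 3/4$. The chain rule now gives (a). The same formula gives $g_w'\le g_w(1)\le L_\alpha^{i-1}(1)$, which is $O(i^{-1/\alpha})$ by \cite{LSV}. This is (b).

For (c), take $\theta$ with $K=\sum_i(Ci^{-1/\alpha})^{1-\theta}<\infty$. Then $\sum_\iota\sup_{\iota(w)=\iota}|w|^{1-\theta}\le K^n$, and it suffices to choose $\Lambda$ with $K\le e^{\theta\Lambda-1}$.
\end{proof}

\subsection{Jets of inverse branches}
For $k\ge2$ let $\cG_k\cong\R^{k-1}$ be the group of polynomials $p(u)=u+p_2u^2+\dots+p_ku^k$ under composition modulo $u^{k+1}$. Translations and inversion are triangular in the coefficients, and they preserve Lebesgue measure. The dilations $D_sp(u)=p(su)/s$ are automorphisms. Put
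\[
\|p\|=\max_i|p_i|^{1/(i-1)},\qquad \dist(p,p')=\|p\circ p'^{-1}\|,\qquad d=k(k-1)/2.
\]
Then $\|D_sp\|=s\|p\|$. By homogeneity and compactness, $\dist$ satisfies symmetry and the triangle inequality up to constant factors. A ball of radius $s$ has volume $2^{k-1}s^d$. On bounded sets $\dist(p,p')\le C|p-p'|^{1/(k-1)}$.

The \emph{jet} $j_yw\in\cG_k$ of a word at $y$ is the Taylor polynomial of $u\mapsto(g_w(y+u)-g_w(y))/g_w'(y)$. By Lemma~\ref{le:dist} the jets are uniformly bounded, and their coefficients are uniformly Lipschitz in $y$. The chain rule reads
\begin{equation}\label{eq:cocycle}
j_y(ww')=D_{g_w'(y)}\big(j_{g_w(y)}w'\big)\circ j_yw,\qquad\text{so}\qquad \dist(j_y(ww'),j_yw)\le C|w|.
\end{equation}
The following proposition is proved in the Appendix. Its point is that the loss $e^n$, relative to the volume of the ball, does not depend on $k$.

\begin{prop}\label{pr:jets}
Let $k\ge2$, and suppose the atoms of $\pi$ are small enough in terms of $I$ and $k$. Then there are $N$, $C$ and, for each multiple $n$ of $N$, a set of \emph{good} $n$-words with $Q_n$-measure at least $1-Ce^{-n/N}$, with the following properties. Good words satisfy $|w|\ge e^{-\Lambda n}$, and for all $y\in[0,1]$, $p\in\cG_k$ and $r$,
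\[
Q_n\{w\text{ good, of level }r:\ \dist(j_yw,p)\le e^{-r}\}\le e^{n}e^{-dr}.
\]
\end{prop}

Next we show that a high frequency function, composed with a polynomial, is almost never correlated with a given measure.

\begin{lema}\label{le:poly}
Let $q\ge2$, $k\ge2q+1$, $K_0\ge1$ and $\rho=e^{-n/16q}$. Let $f\in L^1(\R)$ be continuous, with $|f|\le K_0$ and $\widehat f=0$ on $[-e^n,e^n]$. Let $\varsigma$ be a complex measure on $[-K_0\rho,K_0\rho]$ with $|\varsigma|(J)\le K_0|J|/\rho$ for all intervals of length $|J|\ge e^{-n}$. Then, with $C_1$ depending only on $k$ and $K_0$,
\[
\Vol\Big\{p\in\cG_k:\ \|p\|\le K_0,\ \Big|\int f(p(u))\,d\varsigma(u)\Big|>C_1\rho\Big\}\le C_1e^{-qn/4}.
\]
\end{lema}

\begin{proof}
We may assume $n$ is large. Cover the support of $\varsigma$ by $O(1/\rho)$ disjoint intervals $J$ of length $\rho^2$, and let $Z_J(p)=\int_Jf(p(u))\,d\varsigma(u)$. Each $Z_J$ is $O(\rho)$, and the terms with $|Z_J|\le\rho^2$ add up to $O(\rho)$. So if $C_1$ is large and $p$ is in the set above, there are intervals $J_1,\dots,J_q$ with $|Z_{J_i}(p)|>\rho^2$, at distance at least $\rho^2$ from $0$ and from each other. There are $O(\rho^{-q})$ such families. Fix one.

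Let $\Omega(p)=\prod_i\Omega_0(p_i)$, where $\Omega_0\ge0$ is a Schwartz function with compactly supported Fourier transform, chosen so that $\Omega\ge1$ on $\{\|p\|\le K_0\}$. Then $\int\prod_i|Z_{J_i}|^2\,\Omega\,dp$ is the integral, over $u_i,u_i'\in J_i$, of
\begin{equation}\label{eq:inner}
\int\prod_{i=1}^qf(p(u_i))\,\overline{f(p(u_i'))}\ \Omega(p)\,dp.
\end{equation}
We claim that \eqref{eq:inner} vanishes if $|u_j-u_j'|\ge e^{-n/2}$ for some $j$. Consider
\[
\tilde p(u)=u^2(u-u_j')\prod_{i\ne j}(u-u_i)(u-u_i').
\]
It has degree $2q+1$ and bounded coefficients, and $|\tilde p(u_j)|\ge\rho^{4q}e^{-n/2}=e^{-3n/4}$. Along a line $p+t\tilde p$, the only factors in \eqref{eq:inner} that vary are $f(p(u_j)+t\tilde p(u_j))$ and $\Omega(p+t\tilde p)$. The Fourier transform in $t$ of the first vanishes on $[-e^{n/4},e^{n/4}]$, while that of the second is supported in $[-C,C]$. So the integral along each line is zero, which proves the claim.

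Hence $\int\prod_i|Z_{J_i}|^2\,\Omega\,dp\le C(e^{-n/2}/\rho)^q$. By Markov's inequality, the volume in the statement is at most $C\rho^{-q}\rho^{-4q}(e^{-n/2}/\rho)^q\le Ce^{-qn/4}$.
\end{proof}

\subsection{The smoothing inequality}
Put $B=\Lambda+2$.

\begin{teo}[Smoothing]\label{th:smooth}
Suppose the atoms of $\pi$ are small enough in terms of $I$. There are $N$, $\eta>0$ and $C$ such that the following holds for every multiple $n$ of $N$, with $\delta=e^{-Bn}$. Let $\psi_\iota$ be uniformly bounded Borel functions indexed by types. Let $W_w$ be functions on $[0,1]$, measurable in $w$, with $|W_w|\le1$ and $1+\Lip W_w\le\lambda$. Then
\begin{equation}\label{eq:Psi}
\Psi(x)=\int\one_{J_w}(x)\,(W_w\psi_{\iota(w)})(g_w^{-1}x)\,\Pi^n(dw)
\end{equation}
satisfies
\[
V_\delta(\Psi)\le C\sup_\iota V_{\delta^2}(\psi_\iota)+C\lambda e^{-\eta n}\sup_\iota\|\psi_\iota\|_\infty.
\]
\end{teo}

\begin{proof}
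We first fix constants which depend only on $I$:
\begin{gather*}
\ell_0=\lceil(2B+1)/\log2\rceil,\qquad A_0=3\Lambda+1+(2B+1)(\ell_0+2),\\
q=\lceil4(A_0+1)\rceil,\qquad k=\lceil16q(2B+1)\rceil.
\end{gather*}
Put $\rho=e^{-n/16q}$ and $\Delta=\delta^2e^{-n}$, so that $\rho^k\le\Delta$. We use Proposition~\ref{pr:jets} with this $k$. We may assume that $n$ is large and $|\psi_\iota|\le1$. By a \emph{sampling} we mean a Borel map $\xi:(0,1]\to(0,1]$ with $|\xi x-x|\le2\delta$. Taking $\xi$ piecewise constant, we see that $V_\delta(\Psi)\le2\sup_\xi\int|\Psi\circ\xi-\Psi|\,dm$.

\smallskip
\noindent\textbf{Step 1: reduction to Lipschitz functions.} It suffices to prove that
\begin{equation}\label{eq:goal}
\int|\Psi\circ\xi-\Psi|\,dm\le C\lambda e^{-\eta n}\qquad\text{if }|\psi_\iota|\le2\text{ and }\Lip\psi_\iota\le C\delta^{-2}.
\end{equation}
Indeed, take a partition of unity by hat functions $\chi_j$ with supports of length just below $\delta^2$, and points $z_j\in\supp\chi_j\cap(0,1]$. Put $\psi_\iota^0=\sum_j\psi_\iota(z_j)\chi_j$ and $\psi_\iota^1=\sum_j\osc(\psi_\iota,\supp\chi_j)\chi_j$. Both satisfy the conditions in \eqref{eq:goal}. Also $|\psi_\iota-\psi_\iota^0|\le\psi_\iota^1$ and $m(\psi_\iota^1)\le V_{\delta^2}(\psi_\iota)$. Define $\Psi^0,\Psi^1$ by \eqref{eq:Psi}, with $W_w=1$ in the case of $\Psi^1$. Then
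\[
|\Psi\circ\xi-\Psi|\le|\Psi^0\circ\xi-\Psi^0|+|\Psi^1\circ\xi-\Psi^1|+2\Psi^1,
\]
and $m(\Psi^1)\le C\sup_\iota m(\psi_\iota^1)$ because $g_w'\asymp|w|$.

\smallskip
\noindent\textbf{Step 2: windows.} For each $r\le\Lambda n$, partition $(0,1]$ into intervals of length between $\rho e^{-r}/2$ and $\rho e^{-r}$, the \emph{windows} of level $r$. A window $K$ \emph{belongs} to $w$ if $w$ is good, $w$ and $K$ have the same level, and $J_w$ contains the closed $2\delta$-neighbourhood of $K$. The windows belonging to a good word cover all but a fraction $O(\rho)$ of $J_w$. The measure $\one_{J_w}(\xi x)\,\Pi^n(dw)\,dx$ has total mass one. So, for Borel $\beta$ with $|\beta|\le1$,
\[
\int\beta\cdot\Psi\circ\xi\,dm=\int\sum_{K\text{ of }w}\int_K\beta(x)\,(W_w\psi_{\iota(w)})(g_w^{-1}\xi x)\,dx\,\Pi^n(dw)+O(\rho+e^{-n/N}).
\]
We compare this with the same formula for $\xi=\mathrm{id}$. On each window we may replace $W_w$ by a constant, at a cost $O(\lambda\rho)$.

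Extend $\psi_\iota$ to a compactly supported function on $\R$ with the same bounds. Write $\psi_\iota=\psi_\iota^{\rm lo}+\psi_\iota^{\rm hi}$, where $\psi_\iota^{\rm lo}$ is the convolution with $e^n\chi(e^n\,\cdot)$, for a Schwartz function $\chi$ with $\widehat\chi=1$ on $[-1,1]$. Since $\Lip\psi_\iota^{\rm lo}\le Ce^n$, the low parts in the two formulas differ by $O(e^ne^{\Lambda n}\delta)=O(e^{-n})$.

For the high parts we prove the following, for every sampling $\xi$ (the identity included) and every window $K$:
\begin{equation}\label{eq:bad}
\Pi^n\Big\{w:\ K\text{ belongs to }w,\ \Big|\frac1{|K|}\int_K\beta(x)\,\psi^{\rm hi}_{\iota(w)}(g_w^{-1}\xi x)\,dx\Big|>2C_1\rho\Big\}\le Ce^{-n}.
\end{equation}
The windows have total length at most $\Lambda n+1$. So \eqref{eq:bad} bounds each high part by $C(\rho+ne^{-n})$, and \eqref{eq:goal} follows.

\smallskip
\noindent\textbf{Step 3: proof of \eqref{eq:bad}.} Let $K$ have level $r$ and centre $x_K$. Sort the words by their type $\iota$, by a $\Delta$-approximation $y$ of $g_w^{-1}x_K$, and by a $\Delta$-approximation $z\asymp1$ of $e^rg_w'(y)$. There are at most $Ce^{2\Lambda n}\Delta^{-2}$ classes. Within a class, Taylor's formula gives
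\[
g_w^{-1}\xi x=y+(j_yw)^{-1}(u_0(x))+O(\Delta),\qquad u_0(x)=e^r(\xi x-x_K)/z=O(\rho).
\]
Let $\zeta$ be an auxiliary variable, uniform in the ball $\{\|\zeta\|\le e^{-r}\}$, and put $p=(j_yw)^{-1}\circ\zeta$. Distribute $w$ by the restriction of $Q_n$ to good words of level $r$. By Proposition~\ref{pr:jets}, the distribution of $p$ then has Lebesgue density at most $Ce^n$.

Since $r\ge n\log2-1$, the coefficients of $\zeta^{-1}$ of order greater than $\ell_0$ are $O(\Delta)$. So $\zeta^{-1}$ is within $O(\Delta)$ of one of at most $C\Delta^{-\ell_0}$ fixed bounded elements $\bar\zeta\in\cG_k$. Using $(j_yw)^{-1}=p\circ\zeta^{-1}$ we get
\[
g_w^{-1}\xi x=y+p(u(x))+O(\Delta),\qquad u=\bar\zeta\circ u_0.
\]
The error changes the value of $\psi_\iota^{\rm hi}$ by $O(\Delta\delta^{-2})=O(e^{-n})$.

Let $\varsigma$ be the image under $u$ of the measure $\beta\,dx/|K|$ on $K$. The map $\bar\zeta$ has derivative $1+O(\rho)$ on the range of $u_0$, and $e^r\delta\le e^{-2n}$. Therefore $\varsigma$ and $f=\psi_\iota^{\rm hi}(y+\cdot)$ satisfy the hypotheses of Lemma~\ref{le:poly}. They depend on $(w,\zeta)$ only through the class and $\bar\zeta$. If $w$ is in the set \eqref{eq:bad}, then for every $\zeta$ the polynomial $p$ is in the exceptional set of that lemma. Finally, $\Pi^n\le e^{\Lambda n}Q_n$ on good words. So the left side of \eqref{eq:bad} is at most
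\[
C\,e^{\Lambda n}\cdot e^{2\Lambda n}\Delta^{-2}\cdot\Delta^{-\ell_0}\cdot e^n\cdot e^{-qn/4}=Ce^{(A_0-q/4)n}\le Ce^{-n}.\qedhere
\]
\end{proof}

An \emph{elementary functional} of the path is one of the form
\[
\Phi=\Gamma(e_0,e_1,\dots)\exp\Big(i\sum_{t<t_0}\varphi_t(x_t)\Big),
\]
with $\Gamma$ Borel, $|\Gamma|\le1$, $t_0<\infty$ and $\varphi_t$ real. Its \emph{weight} is $1+\max_t\Lip\varphi_t$. Let $\cC(\lambda)$ consist of the integrals $\int\Phi_z\,d\gamma(z)$ of elementary functionals against complex measures with $\int\text{weight}(\Phi_z)\,d|\gamma|(z)\le\lambda$. This class is stable under $\Theta$ and under multiplication by indicators of events of the itinerary.

\begin{coro}\label{co:reg}
If $\Phi\in\cC(\lambda)$ and $\Psi(x)=\bE_x\Phi$, then $V_\delta(\Psi)\le C\lambda\delta^{\eta/B}$ for all $\delta>0$.
\end{coro}

\begin{proof}
By linearity we may assume that $\Phi$ is elementary. Suppose first that it depends on finitely many coordinates. By the strong Markov property, $\Psi$ has the form \eqref{eq:Psi}. Here $\psi_\iota$ is the expectation of an elementary functional of no greater weight, with a horizon shorter by at least $n$ (or equal to zero). The factor $W_w$ is the exponential of the part of the sum before the stopping time. It has Lipschitz constant $O(\lambda)$ by Lemma~\ref{le:dist}, since $\sum i^{-1/\alpha}<\infty$.

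Apply Theorem~\ref{th:smooth} successively with $n_i=2^in_0$, $i\ge0$. After finitely many steps the functionals are constant. Hence, for $\delta=e^{-Bn_0}$,
\[
V_\delta(\Psi)\le\lambda\sum_iC^{i+1}e^{-\eta n_i}\le C'\lambda e^{-\eta n_0}.
\]
As $n_0$ is any multiple of $N$ and $V_\delta$ is monotone in $\delta$, this gives the bound. By Fatou's lemma the bound is preserved under bounded pointwise limits of $\Gamma$, so it holds for all Borel $\Gamma$.
\end{proof}

\section{Polynomial large deviations estimates from a fixed initial point}

\begin{teo}[LD from a point]\label{th:LD}
Assume \eqref{H}. Let $\varphi$ be Lipschitz with $\mu(\varphi)=0$ and $\|\varphi\|_\infty\le1$, and let $0<\epsilon<1$. There are $C,c>0$ such that for all $x\in[0,1]$ and all $n,j\ge1$,
\[
\bP_x(|S_n|>\epsilon n)\le C\,\bP_\mu(|S_n|>\epsilon n/4)+\bP_x(\cN_{\lfloor\epsilon n/4\rfloor}<j)+Ce^{-cj}.
\]
In particular, if $\pi$ is finitely supported and $\varphi\in C^1$, then for all $x$ and all $n\ge2$,
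\[
\bP_x(|S_n|>\epsilon n)\le Cn^{1-\frac1\alpha}(\log n)^{\frac1\alpha}+\bP_x(\cN_{\lfloor\epsilon n/4\rfloor}<C\log n).
\]
\end{teo}

\begin{rem}
Some term depending on $x$ is needed, since $x$ may be arbitrarily close to $\cZ$. On the event in the last term, the orbit spends all but $O(\log n)$ of its first $\epsilon n/4$ steps in any given neighbourhood of $\{0,1\}$.
\end{rem}

Corollary~\ref{co:reg} controls the oscillation of $\bE_x\Phi$ only on most small intervals. The next lemma, proved in the Appendix, lets every orbit reach one of these. It is the only place where the lower bound on the variance is used.

\begin{lema}\label{le:steer}
Assume \eqref{H}. There are $\gamma\in(0,1/6)$ and $c_*>0$ such that the following hold, with $X_0=[1/8,1/2-\gamma]$.

(a) From any point of $(1/2-\gamma,1/2)$, with probability at least $v/2$ the orbit enters $X_0$ after completing exactly one laminar phase.

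(b) For each $\delta\in(0,c_*)$ there are $t_\delta$ and $p_\delta>0$ with the following property. For each $x\in X_0$ there are $t\le t_\delta$, a string $\mathbf e$ and an interval $J$ of length $c_*$ such that
\[
\bP_x\big((e_0,\dots,e_t)=\mathbf e,\ x_t\in J'\big)\ge p_\delta\qquad\text{for all intervals $J'\subset J$ of length $\delta$}.
\]
\end{lema}

We can now compare a fixed initial point with Lebesgue measure.

\begin{prop}\label{pr:compare}
Assume \eqref{H}. Let $\Phi\in\cC(\lambda)$ and $\tau\ge0$. Put
\[
\Psi_{t,j}(x)=\bE_x\big[\Phi\circ\Theta^t\,;\ \cN_t\ge j\big],\qquad A=\sup\Big|\int_J\Psi_{t,j}\,dm\Big|,
\]
the supremum being over $0\le t\le\tau$, $j\ge0$ and intervals $J$. Then
\[
|\Psi_{\tau,j}(x)|\le CA+C\lambda e^{-cj}\qquad\text{for all $x\in(0,1]$ and $j\ge0$},
\]
where $C$ and $c$ depend only on $\pi$.
\end{prop}

\begin{proof}
Set $\Psi_{t,j}=0$ for $t<0$. If $T$ is a finite stopping time with $\cN_T<j$, then
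\begin{equation}\label{eq:markov}
\Psi_{t,j}(x)=\bE_x\big[\Psi_{t-T,\,j-\cN_T}(x_T)\big].
\end{equation}
Let $n_i=2^in_0$ and $\delta=e^{-Bn_0}$, with $n_0$ a large multiple of $N$. Let $a_j$ and $o_j$ be the suprema of $\|\Psi_{t,j'}\|_\infty$ and $V_\delta(\Psi_{t,j'})$ over $t\le\tau$ and $j'\ge j$.

An $n$-word completes at most $n$ laminar phases, and their number is determined by its type. By \eqref{eq:markov} we can therefore apply Theorem~\ref{th:smooth}, with $W_w=1$, successively for $n_0,n_1,\dots$, as long as $l_i:=n_0+\dots+n_i<j$. At the first index $i_1$ where this fails we use Corollary~\ref{co:reg}. This gives
\[
o_j\le\sum_{i<i_1}C^{i+1}e^{-\eta n_i}a_{j-l_i}+C^{i_1+1}\lambda e^{-\eta n_{i_1}}.
\]
Fix $n_0$ so large that $\delta<c_*$ and $\sum_iC^{i+1}e^{-\eta n_i/2}\le c_*/8$. Since $l_i<2n_i$, we obtain
\begin{equation}\label{eq:oj}
o_j\le\frac{c_*}8\max_{0\le l\le j}e^{-\eta l/4}a_{j-l}+\lambda e^{-\eta j/4}.
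\end{equation}

Any interval $J$ of length $c_*$ contains at least $c_*/2\delta$ disjoint open intervals of length $\delta$. For given $t\le\tau$ and $j'\ge j$, the oscillation of $\Psi_{t,j'}$ is at most $2o_j/c_*$ on one of them. On that interval,
\begin{equation}\label{eq:goodcell}
|\Psi_{t,j'}|\le A/\delta+2o_j/c_*.
\end{equation}

Now let $j\ge1$ and $j'\ge j+t_\delta+1$, and consider $\Psi_{t,j'}(x)$. If $x<1$, the orbit reaches $[1/8,1/2]$ before completing any phase. If $x=1$, or if this first visit is at $1/2$, at most one phase is ever completed and the contribution is zero. Otherwise we apply Lemma~\ref{le:steer}(a) if the visit is outside $X_0$, and then Lemma~\ref{le:steer}(b). At most $t_\delta+1$ phases are used. In (b) the elapsed time and the itinerary are the same for all $J'$, so we may aim at an interval on which \eqref{eq:goodcell} holds for the function appearing in \eqref{eq:markov}. With $p=p_\delta v/2$, this gives
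\begin{align*}
a_{j+t_\delta+1}&\le(1-p)a_j+p\,(A/\delta+2o_j/c_*)\\
&\le(1-p)a_j+\frac p4\max_{0\le l\le j}e^{-\eta l/4}a_{j-l}+\frac{pA}\delta+C\lambda e^{-\eta j/4},
\end{align*}
by \eqref{eq:oj}. Choose $c\le\eta/4$ with $(1-p/2)e^{c(t_\delta+1)}\le1$. Since $a_j\le\lambda$ for all $j$, induction gives $a_j\le2A/\delta+C'\lambda e^{-cj}$ for a large constant $C'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:LD}]
The case $x=0$ is trivial. Let $\tau=\lfloor\epsilon n/4\rfloor$. Take a smooth $\chi:\R\to[0,1]$ with $\chi(u)=0$ for $|u|\le\epsilon/2$ and $\chi(u)=1$ for $|u|\ge3\epsilon/4$, and put $\Phi=\chi(S_{n-\tau}/n)$. Fourier inversion applied to $1-\chi$ shows that $\Phi\in\cC(\lambda)$, with $\lambda$ independent of $n$. If $|S_n|>\epsilon n$ then $\Phi\circ\Theta^\tau=1$, so
\[
\bP_x(|S_n|>\epsilon n)\le\Psi_{\tau,j}(x)+\bP_x(\cN_\tau<j).
\]
Since $m\le C\mu$ and $\mu$ is stationary, $A\le C\,\bE_\mu\Phi\le C\,\bP_\mu(|S_n|>\epsilon n/4)$. The first bound now follows from Proposition~\ref{pr:compare}. For the second, take $j=\lceil\log n/(c\alpha)\rceil$ and use Proposition~\ref{pr:back}(b).
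\end{proof}

\section{Limit laws from a fixed initial point and the role of centering}

\begin{teo}[CLT and other limit laws from a point]\label{th:CLT}
Assume \eqref{H}. Let $\varphi$ be Lipschitz, $b_n\to\infty$ and $c_n\in\R$. If $(S_n-c_n)/b_n$ converges in distribution to $Y$ under $\bP_\mu$, then it converges in distribution to $Y$ under $\bP_x$ for every $x\notin\cZ$.

In particular, let $\pi$ be finitely supported, $\alpha<1/2$, $\varphi\in C^1$ and $\mu(\varphi)=0$. Then for every $x\notin\cZ$,
\[
\frac1{\sqrt n}\sum_{t=1}^{n}\varphi(T_{\omega_t}\circ\dots\circ T_{\omega_1}x)\to N(0,\sigma^2)
\]
in distribution with respect to $\nu$, where $\sigma^2$ is the annealed variance.
\end{teo}

\begin{rem}
The two ways of quenching thus behave differently. With $\omega$ fixed and $x$ random, the sums must generically be centered along the realization \cite[Theorem 5.3]{NPT}. With $x$ fixed and $\omega$ random, no centering depending on $x$ is needed.
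\end{rem}

\begin{teo}[Equidistribution and stationary measures]\label{th:equi}
Assume \eqref{H}, and let $x\notin\cZ$. Under $\bP_x$:

(a) the law of $x_n$ converges weakly to $\mu$;

(b) the law of $(e_n,e_{n+1},\dots)$ converges in total variation to the law of the stationary itinerary;

(c) almost surely, $\frac1n\sum_{t<n}\delta_{x_t}$ converges weakly to $\mu$.

\noindent Moreover, every stationary probability measure on $[0,1]$ is a convex combination of $\mu$, $\delta_0$ and $\delta_1$.
\end{teo}

Each of (a)--(c) fails at every point of $\cZ$, so the exceptional set is exact.

Both theorems rest on one consequence of Proposition~\ref{pr:compare}. Suppose that $\Phi_n\in\cC(\lambda)$ and
\begin{equation}\label{eq:weak}
\int f(y)\,\bE_y\Phi_n\,dm(y)\to0\qquad\text{for all }f\in L^1(m).
\end{equation}
Fix $\tau$. For given $t$, $j$ and $J$, the integral $\int_J\Psi_{t,j}\,dm$ has the form \eqref{eq:weak}, where $f$ is the density of $x_t$ on the event $\{x_0\in J,\ \cN_t\ge j\}$. Only finitely many pairs $(t,j)$ contribute, and the integrals are equicontinuous in the endpoints of $J$. So $A\to0$ as $n\to\infty$, and
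\[
\limsup_{n\to\infty}|\bE_x(\Phi_n\circ\Theta^\tau)|\le\lambda\,\epsilon_\tau(x),\qquad \epsilon_\tau(x):=\inf_j\big(\bP_x(\cN_\tau<j)+Ce^{-cj}\big).
\]
If $x\notin\cZ$ then $\epsilon_\tau(x)\to0$ as $\tau\to\infty$.

\begin{proof}[Proof of Theorem~\ref{th:CLT}]
Fix $u\in\R$ and let $\Phi_n=e^{iu(S_n-c_n)/b_n}-\bE e^{iuY}$. These functionals lie in a fixed class $\cC(\lambda)$, and $\|\Phi_n\circ\Theta^t-\Phi_n\|_\infty\to0$ for each $t$. We argue as in Eagleson's theorem \cite{Ea}. In \eqref{eq:weak} we may replace $f$ by $P^tf$, which is close to $m(f)h$ for large $t$, and $\bE_\mu\Phi_n\to0$ by hypothesis. So \eqref{eq:weak} holds. Hence $\limsup_n|\bE_x\Phi_n|\le\lambda\epsilon_\tau(x)$ for every $\tau$, and the characteristic functions converge. The last assertion follows from Proposition~\ref{pr:back}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:equi}]
For (a) take $\Phi_n=e^{iux_n}-\bE_\mu e^{iux_0}$. For (b), let $(E_n)$ be any sequence of Borel sets of itineraries, and take
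\[
\Phi_n=\one_{E_{n+\tau}}(e_n,e_{n+1},\dots)-\bP_\mu(E_{n+\tau}).
\]
In both cases \eqref{eq:weak} follows from Proposition~\ref{pr:back}(a), and we let $\tau\to\infty$.

Let $\mu'$ be stationary. Since $(0,1]$ is invariant, we may assume $\mu'(\{0\})=0$. We have $\mu'(\{1\})=\int\bP_x(x_n=1)\,d\mu'(x)$ for all $n$, so $\mu'(\cZ\setminus\{1\})=0$. By (a) and dominated convergence, $\mu'$ is a convex combination of $\mu$ and $\delta_1$.

For (c), identify $(0,1]$ with the circle, on which the maps are continuous. By Breiman's argument \cite{Br}, almost surely every limit of the empirical measures is stationary. So it is a combination of $\mu$ and an atom at the point $0=1$. By (b), shift-invariant events of the itinerary have the same probability under $\bP_x$ as under $\bP_\mu$, which is ergodic by Proposition~\ref{pr:back}(a). Thus constant strings of length $l$ occur in the itinerary with their stationary frequency, and this frequency tends to $0$ as $l\to\infty$. Every visit to the $2^{-l}$-neighbourhood of $0=1$ starts such a string. Hence the limits have no atom there.
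\end{proof}

\section{Appendix}

We prove Proposition~\ref{pr:jets} and Lemma~\ref{le:steer}. Shannon entropy is denoted by $H$ and mutual information by $\mathrm I$.

\subsection{A criterion for full dimension}

\begin{lema}\label{le:frob}
Let $l\ge0$. Let $F$ be a random function on $[0,1]$ whose $C^{l+2}$ norm is bounded by a constant, and let $t$ be uniform on $[0,1]$ and independent of $F$. Put $\bJ=(t,F(t),\dots,F^{(l)}(t))$. Suppose that the conditional law $\kappa_{\bJ}$ of $F^{(l+1)}(t)$ given $\bJ$ is almost surely not a point mass. If $\epsilon>0$ and $E_s\subset\R^{l+2}$ are Borel sets whose Euclidean $s$-neighbourhoods have volume $O(s^\epsilon)$, then $\bP(\bJ\in E_s)\to0$ as $s\to0$.
\end{lema}

\begin{proof}
Identify $(t,z_0,\dots,z_l)$ with $(t,p)$, where $p(u)=\sum z_iu^i/i!$. The product
\[
(t,p)(t',\tilde p)=(t+t',\ p(t'+\cdot)+\tilde p)
\]
makes $\R^{l+2}$ a group whose left translations preserve volume. Multiplying $t$ by $r$ and $z_i$ by $r^{l+1-i}$ is an automorphism, with Jacobian $r^D$, say. Take a left invariant quasi-distance which is homogeneous for these dilations. From a maximal $r$-separated set we obtain a partition $\cP_r$ whose cells have diameter $O(r)$ and contain balls of radius $cr$. Let $H(r)$ be the entropy of the cell $\cP_r(\bJ)$. We claim that
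\begin{equation}\label{eq:fulldim}
H(r)/\log(1/r)\to D\qquad\text{as }r\to0.
\end{equation}
This proves the lemma. Indeed, the range of $\bJ$ meets $O(s^{-D})$ cells of $\cP_s$. These have Euclidean diameter $O(s)$, so only $O(s^{\epsilon-D})$ of them meet $E_s$. Hence $H(s)\le(D-\epsilon\,\bP(\bJ\in E_s))\log(1/s)+C$.

To prove \eqref{eq:fulldim} we run a stationary walk. Let $(t_0,F_0)=(t,F)$ and $v_0=F^{(l+1)}(t)$. Put $t_j=t_{j-1}+r\sigma_j$ modulo $1$, with $\sigma_j$ independent and uniform on $[0,1]$, and let $\bJ_j=(t_j,F_{j-1}(t_j),\dots,F_{j-1}^{(l)}(t_j))$. Draw $v_j$ from $\kappa_{\bJ_j}$, by applying the quantile function to a fresh uniform variable. Then draw $F_j$ from the conditional law of $F$ given $\bJ=\bJ_j$ and $F^{(l+1)}(t)=v_j$. By induction each $(t_j,F_j)$ has the law of $(t,F)$.

Fix a number $M$ of steps. Outside an event of probability at most $Mr$, the points $t_j$ do not wrap around. The functions $F_j$ on $[t_j,t_{j+1}]$ then glue to a $C^l$ function, whose next derivative is $v_j+O(r)$ on the $j$th piece. Put $u_j=\sigma_{j+1}+\dots+\sigma_M$. By Taylor's formula, the dilation of $\bJ_0^{-1}\bJ_M$ by $1/r$ is within $O_M(r)$ of the vector $\mathbf Y$ with coordinates
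\[
u_0\qquad\text{and}\qquad\frac1{q!}\Big(v_0u_0^q+\sum_{j=1}^{M-1}(v_j-v_{j-1})u_j^q\Big),\quad q=l+1,\dots,1.
\]
Let $\tilde v_0=v_0$, and define $\tilde v_j$ from the same uniform variables as $v_j$, but using $\kappa_{\bJ_0}$. The $\bJ_j$ all have the same law, and $\bJ_j\to\bJ_0$ in probability as $r\to0$. By Lusin's theorem applied to $\bJ\mapsto\kappa_\bJ$, we get $v_j-\tilde v_j\to0$ in probability. So we may replace $v_j$ by $\tilde v_j$ in $\mathbf Y$. The law of $(\bJ_0,\mathbf Y)$ then does not depend on $r$.

Given $\bJ_0$, the $\tilde v_j$ are i.i.d., non-constant and independent of the $\sigma_j$. Let $\gamma>0$. For large $M$, with probability greater than $1-\gamma$ at least $l+1$ of the differences $\tilde v_j-\tilde v_{j-1}$ are non-zero. In that case the Jacobian of $\mathbf Y$ with respect to $u_0$ and $l+1$ of the corresponding $u_j$ is a non-zero multiple of a Vandermonde determinant. So $\mathbf Y$ is conditionally absolutely continuous. Thus there are a constant $C_\gamma$ and an event of probability at least $1-\gamma$, restricted to which the density of $\mathbf Y$ given $\bJ_0$ is at most $C_\gamma$.

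Fix a small $\varepsilon>0$. For small $r$ we obtain an event of probability at least $1-2\gamma$, restricted to which $\bJ_M$ falls in any given cell of $\cP_{\varepsilon r}$ with conditional probability at most $CC_\gamma\varepsilon^D$. Therefore
\[
H(\cP_{\varepsilon r}(\bJ_M)\mid\bJ_0)\ge(1-2\gamma)D\log(1/\varepsilon)-C'_\gamma.
\]
Also $\bJ_M$ is within $C_Mr$ of $\bJ_0$ unless the walk wraps around, and $rH(r)\to0$. Hence $\mathrm I(\cP_{\varepsilon r}(\bJ_M);\bJ_0)\ge H(r)-C'_M$. Adding the two estimates gives
\[
H(\varepsilon r)\ge H(r)+(1-2\gamma)D\log(1/\varepsilon)-C''_\gamma
\]
for all small $r$. Iterate, then let $\varepsilon\to0$, and finally let $\gamma\to0$. This proves \eqref{eq:fulldim}.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:jets}}
Here $C,c$ depend only on $I$ and $k$.

\smallskip
\noindent\textbf{Step 1: the backward chain.} Let $\cL f=\int g_w'\cdot f\circ g_w\,\Pi(dw)$, the integral being over letters. By Lemma~\ref{le:dist}, if $f>0$ is Lipschitz then $\log\cL^nf$ has Lipschitz constant at most $C$ for large $n$. By the lower bound function theorem \cite[Theorem 5.6.2]{LM}, there is a Lipschitz density $\hat h\asymp1$ with $\cL^nf\to m(f)\hat h$ in $L^1$, for all $f\in L^1$.

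Let $y_0$ have density $\hat h$. Given $y_j$, draw the letter $w_{j+1}$ with law
\[
g_w'(y_j)\,\hat h(g_wy_j)\,\hat h(y_j)^{-1}\,\Pi(dw),
\]
and put $y_{j+1}=g_{w_{j+1}}(y_j)$. This chain is stationary. It is ergodic: the conditional probability $f(y_0)$ of an invariant event satisfies $\cL(\hat hf)=\hat hf$, so it is constant. Given $y_0$, the law of $w_1\cdots w_n$ is comparable to $Q_n$, uniformly in $n$ and $y_0$.

By Lemma~\ref{le:dist}, the functions $g''_{w_1\cdots w_n}/g'_{w_1\cdots w_n}$ converge, on a complex neighbourhood of $[0,1]$, to a holomorphic function $F$ with $|F|\le C$. Let $Z_\ell\in\cG_\ell$ be the limit of the jets $j_{y_0}(w_1\cdots w_n)$ of order $\ell$. It is related to $(F(y_0),\dots,F^{(\ell-2)}(y_0))$ by a polynomial bijection with polynomial inverse. We write $F^{[j]}$ and $Z_\ell^{[j]}$ for the same objects for the chain shifted by $j$. By \eqref{eq:cocycle}, with $w=w_1\cdots w_j$,
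\begin{equation}\label{eq:selfsim}
Z_\ell=D_{g_w'(y_0)}\big(Z_\ell^{[j]}\big)\circ j_{y_0}w.
\end{equation}

\smallskip
\noindent\textbf{Step 2: $(y_0,Z_k)$ does not determine $F$.} Write $g_{w_1}=L\circ R$. Let $a_*$ be the smallest parameter in $w_1$, with $a_*=1$ if $w_1$ has length one. Then $F=\frac12\tilde F\circ R$, where
\[
\tilde F=(F^{[1]}\circ L)\,L'+L''/L'
\]
is analytic on $(0,1]$. The first term is bounded. As $z\to0$ we have $L_a''(z)/L_a'(z)\sim-2^aa(1+a)z^{a-1}$, and the contributions of the factors of $L$ all have the same sign. So
\[
a_*=1+\lim_{z\to0}\frac{\log(1+|\tilde F(z)|)}{\log z},
\]
and $F$ determines $a_*$ by analytic continuation.

Suppose the atoms of $\pi$ are at most $p_0$, and partition $I\cup\{1\}$ into finitely many sets of $\pi$-measure at most $2p_0$. Let $\chi(w_1)$ be the set containing $a_*$. Given $y_0$, the letter $w_1$ has length two with probability at least $c$, and its parameter then has a law comparable to $\pi$. Hence
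\begin{equation}\label{eq:entlow}
H(\chi(w_1)\mid y_0)\ge c\log(1/Cp_0).
\end{equation}

Assume that $\chi(w_1)$ is almost surely a function of $(y_0,Z_k)$. Let $\hat Z$ be the Euclidean grid cube of side $e^{-2k\Lambda n}$ containing $Z_k$, and let $j<n$. By \eqref{eq:selfsim}, the data $\hat Z,y_0,w_1,\dots,w_j$ determine $y_j$, and they determine $Z_k^{[j]}$ up to $Ce^{-k\Lambda n}$, outside an event of probability $Ce^{-n}$. By Lusin's theorem and stationarity, they determine $\chi(w_{j+1})$ with error probability $o(1)$ as $n\to\infty$, uniformly in $j$. The chain rule and Fano's inequality give
\[
2k^2\Lambda n+C\ge H(\hat Z)\ge\sum_{j<n}\mathrm I(w_{j+1};\hat Z\mid y_0,w_1,\dots,w_j)\ge n\big(H(\chi(w_1)\mid y_0)-o(1)\big).
\]
This contradicts \eqref{eq:entlow} if $p_0$ is small in terms of $I$ and $k$, as we assume from now on.

Since $F$ is analytic, it follows that for some $\ell\ge k$ the jet $Z_{\ell+1}$ is not almost surely a function of $(y_0,Z_\ell)$. Let $\mathcal D$ be the event that its conditional law given $(y_0,Z_\ell)$ is a point mass. On $\mathcal D$ the law remains a point mass if we also condition on $w_1$. By \eqref{eq:selfsim} and the Markov property, the latter law is a bijective image of the law of $Z_{\ell+1}^{[1]}$ given $(y_1,Z_\ell^{[1]})$. So $\mathcal D$ is almost surely contained in its preimage under the shift. By ergodicity, $\mathcal D$ has probability zero.

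The law of $(y_0,F)$ is comparable to the product of $m$ and the law of $F$ given $y_0=0$. Lemma~\ref{le:frob} therefore applies with $l=\ell-2$. Divide $[0,1]\times\cG_k\subset\R^k$ into cubes of side $s$, and call a cube \emph{light} if it contains $(y_0,Z_k)$ with probability at most $s^{k-\epsilon}$. At most $s^{\epsilon-k}$ cubes are not light. So, for each $\epsilon>0$,
\begin{equation}\label{eq:light}
\bP\big((y_0,Z_k)\text{ lies in a light cube}\big)\to1\qquad\text{as }s\to0.
\end{equation}

\smallskip
\noindent\textbf{Step 3: one block.} Take $s=e^{-k\Lambda N}$ and $\epsilon=1/(4k\Lambda)$, so that $s^{-\epsilon}=e^{N/4}$. Let $Y\subset[0,1]$ be an interval of the grid. Call an $N$-word $u$ \emph{$Y$-regular} if $|u|\ge e^{-\Lambda N}$ and the event in \eqref{eq:light} has probability at least $1/2$ given $y_0\in Y$ and $w_1\cdots w_N=u$. By \eqref{eq:light} and Lemma~\ref{le:dist}(c),
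\begin{equation}\label{eq:irreg}
\sum_Ys\,Q_N(u\text{ is not $Y$-regular})\to0\qquad\text{as }N\to\infty.
\end{equation}
We claim that if $y\in[0,1]$ is within $s$ of $Y$, $p\in\cG_k$ and $K\ge1$, then
\begin{equation}\label{eq:block}
\int\one\{u\text{ is $Y$-regular},\ \dist(j_yu,p)\le K|u|\}\ |u|^{-d}\,Q_N(du)\le C_KNe^{N/4}.
\end{equation}
Let $\mathcal U_r$ be the set of words of level $r\le\Lambda N$ that contribute. Suppose $y_0\in Y$ and $w_1\cdots w_N\in\mathcal U_r$. Since $s^{1/(k-1)}\le e^{-r}$, formula \eqref{eq:selfsim} gives $\dist(Z_k,p)\le C_Ke^{-r}$. For the same reason, this ball meets at most $C_Ke^{-dr}s^{1-k}$ cubes of $\cG_k$. Counting only light cubes, we get
\[
s\,Q_N(\mathcal U_r)\le C_Ke^{-dr}s^{1-k}s^{k-\epsilon}.
\]
Summing over $r$ gives \eqref{eq:block}.

\smallskip
\noindent\textbf{Step 4: many blocks.} Let $n=bN$, and split $w=u_1\cdots u_b$ into $N$-words. By Lemma~\ref{le:dist}, the measures $Q_n$ and $\tilde Q=Q_N^{\otimes b}$ agree up to a factor $C^b$. Put $j_0=\lceil k\Lambda/\log2\rceil$. For $j>j_0$ let $Y_j$ be the grid interval containing $g_{u_{j-j_0}\cdots u_{j-1}}(0)$. Since $2^{-j_0N}\le s$, the point $g_{u_1\cdots u_{j-1}}(y)$ is within $s$ of $Y_j$ for every $y$.

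Call the block $u_j$ \emph{regular} if $j>j_0$ and $u_j$ is $Y_j$-regular. Let $\Xi_j=0$ in that case, and $\Xi_j=\log(1/|u_j|)$ otherwise. We define $w$ to be \emph{good} if
\[
|w|\ge e^{-\Lambda n}\qquad\text{and}\qquad\Xi:=\sum_j\Xi_j\le\frac n{2d}.
\]

Under $\tilde Q$, each value of $Y_j$ has probability at most $Cs$. Fix a small $\kappa>0$. By \eqref{eq:irreg}, for large $N$ each block with $j>j_0$ is irregular with probability at most $\kappa$. We also take $N$ so large that $e^{-N}\le\kappa$ and $\theta':=\log(1/\kappa)/(\Lambda N)\le\theta$. Treating the case $|u_j|<e^{-\Lambda N}$ by Lemma~\ref{le:dist}(c), we get
\[
\int e^{\theta'\Xi_j}\,d\tilde Q\le1+\kappa e^{\theta'\Lambda N}+e^{\theta'\Lambda N-N}\le3\qquad(j>j_0).
\]
For $j\le j_0$ the integral is finite. The $\Xi_j$ in one residue class modulo $j_0+1$ are independent under $\tilde Q$. By H\"older's inequality, $\int e^{\theta'\Xi/(j_0+1)}\,d\tilde Q\le C_N3^b$. Hence, if $\kappa$ was chosen small enough,
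\[
Q_n(\Xi>n/2d)\le C_N\big(3C\kappa^{1/(2d\Lambda(j_0+1))}\big)^b\le C_Ne^{-b}.
\]
So the good words have the required measure.

Finally fix $y$, $p$ and $r$. Let $w$ be good, of level $r$, with $\dist(j_yw,p)\le e^{-r}$. By \eqref{eq:cocycle}, $\dist(j_y(u_1\cdots u_j),p)\le C|u_1\cdots u_j|$ for every $j$. Apply \eqref{eq:cocycle} again, together with the right invariance and homogeneity of $\dist$. We find a constant $K$, and points $p^{(j)}\in\cG_k$ determined by $y,p,u_1,\dots,u_{j-1}$, such that
\begin{equation}\label{eq:cond}
\dist\big(j_{g_{u_1\cdots u_{j-1}}(y)}u_j,\ p^{(j)}\big)\le K|u_j|.
\end{equation}
For an arbitrary word, let $M_j=1$ if $u_j$ is irregular. Otherwise let $M_j$ be $|u_j|^{-d}$ times the indicator of \eqref{eq:cond}. Integrating successively over $u_b,\dots,u_1$ and using \eqref{eq:block}, we get $\int\prod_jM_j\,d\tilde Q\le(CNe^{N/4})^b$. For the words under consideration,
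\[
\prod_jM_j=e^{-d\,\Xi}\prod_j|u_j|^{-d}\ge C^{-b}e^{dr-n/2}.
\]
Their $Q_n$-measure is therefore at most $(CNe^{N/4})^be^{n/2-dr}$. This is at most $e^{n-dr}$ once $CN\le e^{N/4}$. \qed

\subsection{Proof of Lemma~\ref{le:steer}}
Here $C,c$ depend only on $I$ and $v$. Put $v'=\sqrt{v/2}$. Since $\Var(\pi)\ge v$, a set of diameter at most $v'$ has $\pi$-measure at most $1-v/2$. Let $a=\min\supp\pi$ and $\cA=\supp\pi\cap[a+v',\alpha]$. Then $\cA$ has at least $v/(2p_*)$ elements.

\smallskip
\noindent\textbf{Step 1: avoiding $1/2$.} For $z\in(0,1/2)$, let $\hat T_bz$ be the next point of the orbit in $(0,1/2]$ when the parameter $b$ is used at $z$. We claim that for small $\gamma$, and all $b',b\in I$ with $b-b'\ge v'$,
\begin{equation}\label{eq:avoid}
\hat T_bz>1/2-\gamma\quad\Longrightarrow\quad z>1/4\ \text{ and }\ \hat T_{b'}z\le z/(1+z).
\end{equation}
The first conclusion holds because $T_b(1/4)\le1/2-c$. For $z>1/4$, the bounds $z+2z^2\le T_bz\le T_{b'}z\le2z$ and $T_{b'}z-T_bz\ge v'(1-2z)/8$ give
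\[
\frac1{1+z}\le\varrho:=\frac{1-T_{b'}z}{1-T_bz}\le1-\frac{v'}{12}.
\]
The hypothesis of \eqref{eq:avoid} says that $2^j(1-T_bz)\in[1/2,1/2+\gamma)$ for some $j\ge0$. If $\gamma\le v'/24$, then $2^j(1-T_{b'}z)\in[\varrho/2,1/2)$. Hence $\hat T_{b'}z=1-2^{j+1}(1-T_{b'}z)\le1-\varrho$, which proves \eqref{eq:avoid}.

By \eqref{eq:avoid}, the set of $b$ with $\hat T_bz>1/2-\gamma$ has diameter at most $v'$. An orbit starting below $1/8$ passes through $[1/8,1/4]$ before it completes a phase. This proves (a).

\smallskip
\noindent\textbf{Step 2: a long laminar phase spreads the orbit.} Fix $b\in\cA$. We show that there are $x_*,c_*>0$ with the following property. For $0<x<x_*$, there are compositions of $T_a$ and $T_b$, all of the same length and keeping $x$ in $(0,1/4)$, such that the images of $x$ span an interval of length at least $c_*$ with gaps at most $x^3$.

We use the coordinate $s=-\log2x$. Put $f_0=T_b$ and $\tilde f_0=T_a$, and define the Thue--Morse compositions $f_{j+1}=f_j\circ\tilde f_j$ and $\tilde f_{j+1}=\tilde f_j\circ f_j$. They are holomorphic on a right half-plane, so asymptotic formulas for them may be differentiated. By induction, for $j\ge1$ and $\operatorname{Re}s\to\infty$,
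\[
s-f_j(s)\sim2^{j-1}e^{-as},\qquad \tilde f_j(s)-f_j(s)\sim c_je^{-(b+ja)s},
\]
where $c_1=b-a$ and $c_{j+1}=2^{j-1}(b+(j-1)a)c_j$. Indeed, if $f_j=s-G$ and $\tilde f_j=f_j+E$, then
\[
\tilde f_{j+1}-f_{j+1}=[E(s-G)-E(s)]+[G(s-G+E)-G(s-G)]\sim G'E-GE'.
\]
The same computation, with $f_0=s-G$ and $\tilde f_0=s-\tilde G$, gives $\tilde f_1-f_1\sim G\tilde G'-\tilde GG'$. The asymptotics are uniform, because $b-a\ge v'$.

Fix $j=\lceil5/\alpha_0\rceil$, and write $f=f_j$, $\tilde f=\tilde f_j$ and $E=\tilde f-f$. Let $s_*$ be a large constant and let $s_0=-\log2x$. Let $\mathcal S_n$ be the set of images of $s_0$ under the $2^n$ compositions of $f$ and $\tilde f$ of length $n$. Its minimum is $s_n=f^n(s_0)$, and we stop at the last $n$ with $s_n\ge s_*$.

Both maps have derivative at least $1$, so $\mathcal S_n$ has diameter at least $\sum_{i<n}E(s_i)$. For $n\ge2$ this exceeds $E(s_n)$, because consecutive terms have ratio close to $1$. Hence the convex hulls of $f(\mathcal S_n)$ and $\tilde f(\mathcal S_n)$ overlap. In the coordinate $1/x$ the left branches are $1$-Lipschitz. So in that coordinate the gaps of $\mathcal S_n$ never exceed the diameter of $\mathcal S_2$, which is $O(e^{s_0}E(s_0))=O(x^4)$. In the coordinate $x$ they are smaller still. At the final $n$ we have $s_{n-1}\le s_*+2$, and the diameter in $s$ is at least $E(s_{n-1})\ge c$. This proves the assertion.

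\smallskip
\noindent\textbf{Step 3: orbits that avoid $0$ are porous.} Let $O$ be the orbit of a point of $(0,1/2)$ under the semigroup generated by the $T_b$, $b\in\supp\pi$. We will show that $\epsilon:=\inf O$ is zero. Suppose $\epsilon>0$. We claim that
\begin{equation}\label{eq:porous}
\text{every interval $J$ contains an interval of length $c\epsilon^2|J|$ which misses $O$.}
\end{equation}
Take $J$ open, and iterate it by $T_a$ until its image $J'$ first meets $(0,\epsilon/2)$ or contains $1/2$. This happens because $T_a$ is uniformly expanding on $[\epsilon/2,1]$. The iterate consists of complete letters and a final run of the left branch. By Lemma~\ref{le:dist} and its proof, the letters have bounded distortion, and the final run has bounded distortion in the coordinate $s$. So the total distortion is $O(1/\epsilon)$.

It remains to find a subinterval of $J'$ of relative length $c\epsilon$ which some iterate maps into $(0,\epsilon)$. If $J'$ meets $(0,\epsilon/2)$, take $J'\cap(0,\epsilon)$. If $J'$ contains $1/2$ and its right part is the longer one, take $J'\cap(1/2,(1+\epsilon)/2)$. Otherwise the left part is mapped, with distortion at most $3$, onto an interval ending at $1$. At least half of that interval is of the form $(1-2^{-i},1)$, which is mapped linearly onto $(0,1)$. This proves \eqref{eq:porous}.

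If $\epsilon$ is small, apply Step 2 to a point of $O$ below $2\epsilon$. Together with \eqref{eq:porous} this gives $c\epsilon^2c_*\le8\epsilon^3$. Hence $\epsilon\ge\epsilon_*$, where $\epsilon_*>0$ depends only on $I$ and $v$.

\smallskip
\noindent\textbf{Step 4: many parameters contradict porosity.} Let $n$ and then $M$ be large. If $p_*$ is small enough, there are $b,b_1,\dots,b_n\in\cA$ such that the $b_i-b$ have the same sign and
\[
|b_1-b|\le1/M,\qquad0<|b_{i+1}-b|\le|b_i-b|/M.
\]
To find them, start from a large finite subset of $\cA$. Cut its convex hull into $3M$ equal parts, keep the most populated part, and record the endpoint of the hull farthest from it. Repeat this many times, and let $b$ be a surviving point. Discard the first recorded point, and keep those on the more frequent side of $b$.

Build a reference orbit in $O$ as follows. At a point $z<1/2$ use the parameter $b$ if $\hat T_bz\le1/2-\gamma$, and use $a$ otherwise. By \eqref{eq:avoid}, after the first return all visits to $(0,1/2]$ lie in $[\epsilon_*,1/2-\gamma]$, and $a$ is never used at three consecutive visits. So from then on the orbit stays at distance $c$ from $0$, $1/2$ and $1$. Each derivative along it lies in $[1+c,3]$, and the times at which $b$ is used have bounded gaps.

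Fix a large final time $t'$. Let $D_t<0$ be the derivative of the point at time $t'$ with respect to the parameter $b$ used at time $t$. As $t$ runs backwards, $|D_t|$ starts at order one and grows exponentially, with bounded consecutive ratios. We can therefore choose times $t_1,\dots,t_n$ with
\[
|D_{t_i}|\,|b_i-b|\asymp\varsigma:=|b_1-b|,
\]
and they are distinct if $M$ is large.

Change the parameter at time $t_i$ continuously from $b$ to $b_i$, for $i=1,\dots,n$ in turn. If $M$ is large in terms of $n$, bounded distortion shows that the orbit at time $t$ moves by at most $Cn\varsigma(1+c)^{t-t'}$. It thus keeps its itinerary, and the derivatives $D_{t_i}$ change by bounded factors. We obtain a monotone sequence of $n+1$ points of $O$ with consecutive distances $\asymp\varsigma$, where the constants do not depend on $n$. For $n$ large in terms of $I$ and $v$, this contradicts \eqref{eq:porous}, since $\epsilon\ge\epsilon_*$. Hence $\inf O=0$.

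\smallskip
\noindent\textbf{Step 5: proof of (b).} Let $x\in X_0$. By Step 4, some sequence of parameters in $\supp\pi$ sends $x$ below $\min(x_*,\delta/4)$. Follow it by the compositions of Step 2. We get finitely many orbits with the same length and the same itinerary. Their endpoints meet the middle half of every interval of length $\delta$ inside some interval $J$ of length $c_*$. None of these orbits passes through $1/2$, since it would then stay at $1$. By continuity, for nearby initial points and nearby parameters the itinerary is unchanged and the endpoints move by less than $\delta/4$. These sets of parameters have positive probability. Compactness of $X_0$ gives $t_\delta$ and $p_\delta$. \qed

\end{document}
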